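\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\CC}{\mathbb{C}}

\title{A short proof of the Matsumoto--Matui theorem on \\
continuous orbit equivalence and zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Matui proved that a continuous orbit equivalence between
one-sided topological Markov shifts induces an isomorphism of ordered
cohomology groups, and that the zeta function of its cocycle is the zeta
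function of the target shift. We give a short proof of these results and of
the accompanying correspondence of invariant measures. The longest common
prefixes of the images of cylinder sets provide a formula from which
positivity can be read off. No groupoids, attracting points or periodic orbit
criterion for positivity are needed, and the shifts need not be irreducible.
\end{abstract}

\section{Introduction}

Let $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ be one-sided topological Markov
shifts without isolated points. Following Matsumoto \cite{MaPacific}, a
homeomorphism $h:X_A\to X_B$ is called a \emph{continuous orbit equivalence}
if there are continuous functions $k_1,l_1$ on $X_A$ and $k_2,l_2$ on $X_B$,
with nonnegative integer values, such that
\begin{align}
\sigma_B^{k_1(x)}(h(\sigma_A(x))) &= \sigma_B^{l_1(x)}(h(x)),
 && x\in X_A, \label{eq:coe1}\\
\sigma_A^{k_2(y)}(h^{-1}(\sigma_B(y))) &= \sigma_A^{l_2(y)}(h^{-1}(y)),
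 && y\in X_B. \label{eq:coe2}
\end{align}
Its \emph{cocycle functions} are $c_1=l_1-k_1$ and $c_2=l_2-k_2$.
For irreducible $A$ and $B$, Matsumoto and Matui \cite{MMzeta} defined a map
$\Psi_h:C(X_B,\Z)\to C(X_A,\Z)$ with $\Psi_h(1)=c_1$ and proved that it induces
an isomorphism of the ordered cohomology groups $(H^B,H^B_+)$ and
$(H^A,H^A_+)$. They then obtained the identities of zeta functions
\begin{equation}\label{eq:main}
\zeta_{[c_1]}(t)=\zeta_B(t),\qquad \zeta_{[c_2]}(t)=\zeta_A(t),
\end{equation}
and a bijection between the invariant measures of the two shifts
(\cite[Theorems 5.11, 6.7 and 7.2]{MMzeta}).

The central difficulty is positivity, since $c_1$ may take negative values.
In \cite{MMKyoto} it is handled through attracting elements of \'etale
groupoids, and in \cite{MMzeta} and \cite{MaJOT} through attracting eventually
periodic points. These arguments determine the sign of a sum along each
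periodic orbit. They conclude by the criterion of Boyle and Handelman
\cite[Proposition 3.13]{BH} that a class is positive when all such sums are
nonnegative. The extension to arbitrary shifts of finite type by Carlsen,
Eilers, Ortega and Restorff \cite{CEOR} also uses groupoids and a periodic
orbit criterion.

In this paper we will write down a nonnegative representative instead.
Let $b_n(x)$ be the number of initial symbols of $h(x)$ that are determined by
the first $n$ symbols of $x$. We will see that
\[
c_1=b_{n+1}-b_n\circ\sigma_A\qquad\text{for all large } n.
\]
Thus $c_1$ is cohomologous to $b_{n+1}-b_n$, which is nonnegative by its
definition. The same observation treats $\Psi_h(f)$ for every $f\ge0$
(Theorem \ref{thm:order}). A second simplification concerns the invertibility
of $\Psi_h$, which is proved in \cite[Sections 3 and 4]{MMzeta} by computing
with iterated sums. We deduce it from a telescoping identity, applied to
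functions that need not be continuous. These two facts lead quickly to
\eqref{eq:main} (Theorem \ref{thm:zeta}) and to the correspondence of measures
(Theorem \ref{thm:measure}). The only result quoted in the proofs of the three
theorems is the Euler product for the zeta function.

Several ingredients come from earlier work. The map $\Psi_h$ and the
telescoping identity are those of \cite{MMzeta}, and the use of periodic orbits
as functionals on cohomology goes back to \cite{BH}. Taking longest common
prefixes is the standard way to attach a transducer to a map of Cantor spaces
\cite{GNS}. Lemma \ref{lem:prefix} is akin to the synchronizing property of the
transducers that describe automorphisms of the Higman--Thompson groups
\cite{BCMNO}, and Proposition \ref{prop:orbits} to their action on cyclic words
\cite{BBCO}. A map $\varphi$ satisfying \eqref{eq:phi} below appears in
\cite[Section 3.1]{CEOR}, where it is built from a given nonnegative
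representative of $[c_1]$. Here the prefixes produce both the map and the
representative.

We write $\N=\{1,2,\dots\}$ and $\Zp=\N\cup\{0\}$.

\section{Preliminaries}

For an $N\times N$ matrix $A$ over $\{0,1\}$ with no zero row or column, put
\[
X_A=\{(x_i)_{i\in\N}\in\{1,\dots,N\}^{\N}\mid A(x_i,x_{i+1})=1
\text{ for all } i\},
\]
and let $\sigma_A:X_A\to X_A$ delete the first symbol. We assume that $X_A$ has
no isolated points, which is condition (I) of Cuntz and Krieger \cite{CK}.
The same is assumed of $B$. We fix $h,k_1,l_1,k_2,l_2$ satisfying
\eqref{eq:coe1} and \eqref{eq:coe2}. The hypotheses are symmetric, so whatever
is proved for $h$ holds for $h^{-1}$ as well.

For $n\in\N$, let $U_n(x)$ be the cylinder set of all points of $X_A$ that begin
with $x_1\cdots x_n$. The symbol $x_1$ may be placed in front of any point
beginning with $x_2$, so that
\begin{equation}\label{eq:markov}
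\sigma_A(U_{n+1}(x))=U_n(\sigma_A(x)).
\end{equation}

The orbit $\orb(x)$ consists of the points $x'$ with
$\sigma_A^i(x')=\sigma_A^j(x)$ for some $i,j\in\Zp$. By \eqref{eq:coe1} and
\eqref{eq:coe2}, both $h$ and $h^{-1}$ map orbits into orbits. A point is
\emph{eventually periodic} if its orbit contains a periodic point. There are
only countably many such points, so their complement is dense in the Cantor
set $X_A$.

For a function $f$ on either shift space and $m\in\Zp$, we write
$f^m=\sum_{i=0}^{m-1}f\circ\sigma^i$, where $\sigma$ is the shift and $f^0=0$.
Then
\begin{equation}\label{eq:add}
f^{m+m'}(x)=f^m(x)+f^{m'}(\sigma^m(x)).
\end{equation}

\section{The isomorphism from $C(X_B,\Z)$ to $C(X_A,\Z)$}

For an \emph{arbitrary} function $f:X_B\to\CC$, define
\begin{equation}\label{eq:Psi}
\Psi_h(f)(x)=f^{l_1(x)}(h(x))-f^{k_1(x)}(h(\sigma_A(x))),\qquad x\in X_A.
\end{equation}
The map $\Psi_h$ is linear, and $\Psi_h(1)=c_1$. It sends integer valued
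functions to integer valued functions. It also preserves continuity, because
$k_1$ and $l_1$ are locally constant. We define $\Psi_{h^{-1}}$ in the same way
from $k_2$ and $l_2$.

\begin{lemma}[cf. {\cite[Lemma 4.6]{MMzeta}}]\label{lem:tele}
For every function $F:X_B\to\CC$,
\[
\Psi_h(F-F\circ\sigma_B)=F\circ h-F\circ h\circ\sigma_A.
\]
\end{lemma}
\begin{proof}
Both sums in \eqref{eq:Psi} telescope. Their final terms
$F(\sigma_B^{l_1(x)}(h(x)))$ and $F(\sigma_B^{k_1(x)}(h(\sigma_A(x))))$ cancel
by \eqref{eq:coe1}.
\end{proof}

\begin{proposition}\label{prop:inverse}
The maps $\Psi_h:C(X_B,\CC)\to C(X_A,\CC)$ and
$\Psi_{h^{-1}}:C(X_A,\CC)\to C(X_B,\CC)$ are mutually inverse.
\end{proposition}
\begin{proof}
Put $T=\Psi_h\circ\Psi_{h^{-1}}$. By Lemma \ref{lem:tele} for $h^{-1}$ and for
$h$, the map $T$ fixes $G-G\circ\sigma_A$ for every function $G$ on $X_A$.

Let $g\in C(X_A,\CC)$, and let $x$ be a point that is not eventually periodic.
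The formula for $T(g)(x)$ evaluates $g$ at finitely many points, all in
$h^{-1}(\orb(h(x)))=\orb(x)$. Let $E$ consist of these points and $x$, and let
$g_0$ equal $g$ on $E$ and $0$ elsewhere. No point of $E$ is periodic, so any
sequence $x',\sigma_A(x'),\sigma_A^2(x'),\dots$ visits each point of $E$ at most
once. Hence $G=\sum_{i\ge0}g_0\circ\sigma_A^i$ is a finite sum at every point,
and $g_0=G-G\circ\sigma_A$. Therefore
\[
T(g)(x)=T(g_0)(x)=g_0(x)=g(x).
\]
Such points $x$ are dense, and $T(g)$ and $g$ are continuous, so $T(g)=g$.
The other composition is the identity by symmetry.
\end{proof}

\section{Common prefixes and ordered cohomology groups}

The ordered cohomology group of $(X_A,\sigma_A)$ is
\[
H^A=C(X_A,\Z)/\{u-u\circ\sigma_A\mid u\in C(X_A,\Z)\},\qquad
H^A_+=\{[f]\mid f\ge0\}.
\]
An element $e\in H^A_+$ is an \emph{order unit} if for each $a\in H^A$ there is
$m\in\N$ with $me-a\in H^A_+$. Continuous functions on $X_A$ are bounded, so
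$[1]$ is an order unit.

For $S\subset X_B$ with at least two points, let $L(S)\in\Zp$ be the length of
the longest common prefix of the sequences in $S$. Deleting part of this prefix
gives
\begin{equation}\label{eq:L}
L(\sigma_B^m(S))=L(S)-m\qquad\text{for } 0\le m\le L(S).
\end{equation}
Since $h$ is injective and $X_A$ has no isolated points, we may define
\[
b_n(x)=L(h(U_n(x))),\qquad x\in X_A,\ n\in\N.
\]
The function $b_n$ depends only on $x_1\cdots x_n$, and $b_n\le b_{n+1}$.
Uniform continuity of $h$ says that $\min b_n\to\infty$. From now on we fix $n$
so large that $k_1$ and $l_1$ depend only on the first $n$ symbols and are
bounded above by $\min b_n$.

\begin{lemma}\label{lem:prefix}
$b_{n+1}(x)-l_1(x)=b_n(\sigma_A(x))-k_1(x)\ge0$ for all $x\in X_A$.
\end{lemma}
\begin{proof}
The functions $k_1$ and $l_1$ are constant on $U_{n+1}(x)$. Hence
\eqref{eq:coe1} and \eqref{eq:markov} give
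\[
\sigma_B^{l_1(x)}\bigl(h(U_{n+1}(x))\bigr)
=\sigma_B^{k_1(x)}\bigl(h(U_n(\sigma_A(x)))\bigr).
\]
Apply $L$ to both sides and use \eqref{eq:L}, as the choice of $n$ permits.
\end{proof}

Define continuous maps $r:X_A\to\Zp$ and $\varphi:X_A\to X_B$ by
\[
r(x)=b_{n+1}(x)-b_n(x),\qquad \varphi(x)=\sigma_B^{b_n(x)}(h(x)).
\]

\begin{lemma}\label{lem:formula}
Let $f\in C(X_B,\CC)$, and let $u_f$ be the continuous function
$u_f(x)=f^{b_n(x)}(h(x))$. For all $x\in X_A$ we have
\begin{align}
\varphi(\sigma_A(x))&=\sigma_B^{r(x)}(\varphi(x)), \label{eq:phi}\\
\Psi_h(f)(x)&=f^{r(x)}(\varphi(x))+u_f(x)-u_f(\sigma_A(x)). \label{eq:formula}
\end{align}
\end{lemma}
\begin{proof}
Let $d\ge0$ be the common value in Lemma \ref{lem:prefix}, and let $w\in X_B$
be the common value of the two sides of \eqref{eq:coe1}. Applying $\sigma_B^d$
to \eqref{eq:coe1} gives
$\sigma_B^{b_n(\sigma_A(x))}(h(\sigma_A(x)))=\sigma_B^{b_{n+1}(x)}(h(x))$,
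which is \eqref{eq:phi}. Adding $f^d(w)$ to each of the two sums in
\eqref{eq:Psi} gives, by \eqref{eq:add},
\[
\Psi_h(f)(x)=f^{b_{n+1}(x)}(h(x))-f^{b_n(\sigma_A(x))}(h(\sigma_A(x))).
\]
The first sum is $u_f(x)+f^{r(x)}(\varphi(x))$ by \eqref{eq:add}, and the second
is $u_f(\sigma_A(x))$.
\end{proof}

A single $n$ serves for any two choices of the pair $(k_1,l_1)$. So
\eqref{eq:formula} also shows that $\Psi_h(f)$, and in particular $c_1$, does
not depend on that choice.

\begin{theorem}[{\cite[Proposition 5.10 and Theorem 5.11]{MMzeta}}]
\label{thm:order}
Let $h:X_A\to X_B$ be a continuous orbit equivalence. Then
$\Psi_h:C(X_B,\Z)\to C(X_A,\Z)$ is an isomorphism with inverse $\Psi_{h^{-1}}$,
and $\Psi_h(1)=c_1$, $\Psi_{h^{-1}}(1)=c_2$. It induces an isomorphism of
ordered groups
\[
\bar\Psi_h:(H^B,H^B_+)\longrightarrow(H^A,H^A_+).
\]
The classes $[c_1]$ and $[c_2]$ are positive and are order units.
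\end{theorem}
\begin{proof}
By Proposition \ref{prop:inverse} and Lemma \ref{lem:tele}, the maps $\Psi_h$
and $\Psi_{h^{-1}}$ are mutually inverse and descend to $H^B$ and $H^A$.
Let $f\in C(X_B,\Z)$ be nonnegative. Then $u_f$ is integer valued, and by
\eqref{eq:formula} the class $[\Psi_h(f)]$ contains the nonnegative function
$x\mapsto f^{r(x)}(\varphi(x))$. Thus $\bar\Psi_h$ preserves positivity, and by
symmetry so does its inverse. Finally, $[c_1]$ and $[c_2]$ are images of the
order units $[1]$ under order isomorphisms.
\end{proof}

In the setting of \cite{MMzeta}, the theorem can equally be stated for the
two-sided shifts $(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$.
Indeed, the projection $\bar X_A\to X_A$ induces an isomorphism of ordered
cohomology groups (\cite[Lemma 3.1]{MMKyoto}).

\section{Periodic orbits and zeta functions}

Let $\Per_m(X_A)$ be the set of fixed points of $\sigma_A^m$. Let $P_A$ be the
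set of periodic orbits, that is, of finite sets
$\gamma=\{x,\sigma_A(x),\sigma_A^2(x),\dots\}$ with $x$ periodic. The projection
$\bar X_A\to X_A$ is an equivariant bijection on periodic points. Hence the zeta
function of $(\bar X_A,\bar\sigma_A)$ is
\begin{equation}\label{eq:zetaA}
\zeta_A(t)=\exp\Bigl(\sum_{m=1}^\infty\frac{t^m}{m}|\Per_m(X_A)|\Bigr)
=\prod_{\gamma\in P_A}(1-t^{|\gamma|})^{-1}
=\frac{1}{\det(\id-tA)}
\end{equation}
(see \cite[Section 6.4]{LM}). For $\gamma\in P_A$ and $g\in C(X_A,\Z)$, put
$\beta_\gamma(g)=\sum_{x\in\gamma}g(x)$. This number depends only on $[g]$.
The zeta function of an order unit $[g]$, introduced in \cite{BH}, is
\[
\zeta_{[g]}(t)=\prod_{\gamma\in P_A}(1-t^{\beta_\gamma(g)})^{-1}.
\]

\begin{proposition}\label{prop:orbits}
For each $\gamma\in P_A$, the set $\varphi(\gamma)$ lies in a periodic orbit
$\xi_h(\gamma)\in P_B$. The map $\xi_h:P_A\to P_B$ is a bijection with inverse
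$\xi_{h^{-1}}$, and
\[
\beta_\gamma\circ\Psi_h=\beta_{\xi_h(\gamma)}.
\]
In particular, $\beta_\gamma(c_1)=|\xi_h(\gamma)|$.
\end{proposition}
\begin{proof}
Take $x\in\gamma$, and put $p=|\gamma|$, $y=\varphi(x)$ and
$q=r^p(x)=\beta_\gamma(r)\ge0$. By \eqref{eq:phi} we have
$\varphi(\sigma_A^i(x))=\sigma_B^{r^i(x)}(y)$ for all $i\in\Zp$, and hence
$\sigma_B^q(y)=y$. Summing \eqref{eq:formula} over $\gamma$ and using
\eqref{eq:add}, we obtain
\[
\beta_\gamma(\Psi_h(f))
=\sum_{i=0}^{p-1}f^{r(\sigma_A^i(x))}\bigl(\sigma_B^{r^i(x)}(y)\bigr)
=f^q(y),\qquad f\in C(X_B,\Z).
\]
Since $\Psi_h$ is onto and $\beta_\gamma\ne0$, we have $q\ne0$. So $y$ is
periodic, its periodic orbit $\gamma'=\xi_h(\gamma)$ contains
$\varphi(\gamma)$, and
\[
\beta_\gamma\circ\Psi_h=j\,\beta_{\gamma'},\qquad
\text{where } j=q/|\gamma'|\in\N.
\]
The same argument for $h^{-1}$ gives
$\beta_{\gamma'}\circ\Psi_{h^{-1}}=j'\beta_{\gamma''}$ with
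$\gamma''=\xi_{h^{-1}}(\gamma')$ and $j'\in\N$. By Proposition
\ref{prop:inverse}, it follows that $\beta_\gamma=jj'\beta_{\gamma''}$.
Evaluate this at the characteristic function of a cylinder set that meets the
finite set $\gamma\cup\gamma''$ only in $x$. The left side is $1$, so
$x\in\gamma''$ and $jj'=1$. Thus $j=1$ and $\xi_{h^{-1}}(\xi_h(\gamma))=\gamma$.
By symmetry, $\xi_h\circ\xi_{h^{-1}}$ is also the identity. The last assertion
follows from $\Psi_h(1)=c_1$.
\end{proof}

As $\varphi(x)$ is a tail of $h(x)$, the orbit $\xi_h(\gamma)$ is the one into
which $h(x)$ eventually falls. So $\xi_h$ is the bijection considered in
\cite[Section 6]{MMzeta}. We now reach the main theorem.

\begin{theorem}[{\cite[Theorem 6.7]{MMzeta}}]\label{thm:zeta}
Let $h:X_A\to X_B$ be a continuous orbit equivalence with cocycle functions
$c_1$ and $c_2$. Then
\[
\zeta_{[c_1]}(t)=\zeta_B(t),\qquad \zeta_{[c_2]}(t)=\zeta_A(t).
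\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:orbits}, the Euler products agree factor by factor:
\[
\zeta_{[c_1]}(t)=\prod_{\gamma\in P_A}(1-t^{|\xi_h(\gamma)|})^{-1}
=\prod_{\gamma'\in P_B}(1-t^{|\gamma'|})^{-1}=\zeta_B(t).
\]
The second identity is the first one for $h^{-1}$.
\end{proof}

The next corollary amounts to putting $t=1$ in the theorem. The products do not
converge there, so we justify the substitution with the usual weighted
transition matrix (cf.\ \cite{PP}).

\begin{corollary}[{\cite{MMKyoto}, \cite[Corollary 6.8]{MMzeta}}]
If there is a continuous orbit equivalence from $X_A$ to $X_B$, then
$\det(\id-A)=\det(\id-B)$.
\end{corollary}
\begin{proof}
The value $r(x)$ depends only on $x_1\cdots x_{n+1}$. Let $M(t)$ be the matrix,
indexed by the words of length $n$ occurring in $X_A$, whose entry at
$(x_1\cdots x_n,\,x_2\cdots x_{n+1})$ is $t^{r(x)}$ for $x\in X_A$ and whose
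other entries are $0$. Then $\tr M(t)^m=\sum_{x\in\Per_m(X_A)}t^{r^m(x)}$.
Grouping periodic points into orbits, we find that the polynomial
$D(z,t)=\det(\id-zM(t))$ satisfies
\[
D(z,t)=\exp\Bigl(-\sum_{m=1}^\infty\frac{z^m}{m}\tr M(t)^m\Bigr)
=\prod_{\gamma\in P_A}\bigl(1-z^{|\gamma|}t^{\beta_\gamma(r)}\bigr)
\]
as a formal power series. By \eqref{eq:formula} with $f=1$ we have $[r]=[c_1]$,
so $\beta_\gamma(r)=|\xi_h(\gamma)|$. Hence the product is finite modulo any
power of $z$, and also modulo any power of $t$. We may therefore put either
variable equal to $1$, and \eqref{eq:zetaA} gives the polynomial identities
\[
D(z,1)=\det(\id-zA),\qquad D(1,t)=\det(\id-tB).
\]
Both determinants in the statement thus equal $D(1,1)$.
\end{proof}

\section{Invariant measures}

We regard a complex regular Borel measure $\mu$ on $X_A$ as a bounded linear
functional on $C(X_A,\CC)$. It is $\sigma_A$-invariant exactly when
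$\mu(u-u\circ\sigma_A)=0$ for all $u\in C(X_A,\CC)$.

\begin{theorem}[{\cite[Theorem 7.2]{MMzeta}}]\label{thm:measure}
Let $h:X_A\to X_B$ be a continuous orbit equivalence. Then
$\Psi_h:C(X_B,\CC)\to C(X_A,\CC)$ is an isomorphism of Banach spaces with
inverse $\Psi_{h^{-1}}$. The map $\mu\mapsto\mu\circ\Psi_h$ is a linear
bijection from the $\sigma_A$-invariant measures onto the $\sigma_B$-invariant
measures, and it restricts to a bijection between the positive ones.
The conditions $[c_1]=[1]$ and $[c_2]=[1]$ are equivalent, and under them it
also restricts to a bijection between the invariant probability measures.
\end{theorem}
\begin{proof}
By \eqref{eq:Psi} we have
$\|\Psi_h(f)\|_\infty\le\|k_1+l_1\|_\infty\|f\|_\infty$, and similarly for
$h^{-1}$. So the first assertion follows from Proposition \ref{prop:inverse}.
Let $\mu$ be $\sigma_A$-invariant. Then $\mu\circ\Psi_h$ is $\sigma_B$-invariant
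by Lemma \ref{lem:tele}, and \eqref{eq:formula} gives
\[
\mu(\Psi_h(f))=\int_{X_A}f^{r(x)}(\varphi(x))\,d\mu(x),\qquad f\in C(X_B,\CC).
\]
Hence $\mu\circ\Psi_h$ is positive if $\mu$ is. The same statements hold for the
inverse map $\nu\mapsto\nu\circ\Psi_{h^{-1}}$. Finally, each of the conditions
$[c_1]=[1]$ and $[c_2]=[1]$ says that $\bar\Psi_h([1])=[1]$. In that case
$\mu(\Psi_h(1))=\mu(c_1)=\mu(1)$, so the total mass is preserved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCO}
{\sc J. Belk, C. Bleak, P. J. Cameron and F. Olukoya},
{\it Automorphisms of shift spaces and the Higman--Thompson groups:
the two-sided case},
arXiv:2006.01466.

\bibitem{BCMNO}
{\sc C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya},
{\it The further chameleon groups of Richard Thompson and Graham Higman:
Automorphisms via dynamics for the Higman--Thompson groups $G_{n,r}$},
arXiv:1605.09302.

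\bibitem{BH}
{\sc M. Boyle and D. Handelman},
{\it Orbit equivalence, flow equivalence and ordered cohomology},
Israel J.\ Math.\ {\bf 95}(1996), pp.\ 169--210.

\bibitem{CEOR}
{\sc T. M. Carlsen, S. Eilers, E. Ortega and G. Restorff},
{\it Flow equivalence and orbit equivalence for shifts of finite type and
isomorphism of their groupoids},
J.\ Math.\ Anal.\ Appl.\ {\bf 469}(2019), pp.\ 1088--1110; arXiv:1610.09945.

\bibitem{CK}
{\sc J. Cuntz and W. Krieger},
{\it A class of $C^*$-algebras and topological Markov chains},
Invent.\ Math.\ {\bf 56}(1980), pp.\ 251--268.

\bibitem{GNS}
{\sc R. I. Grigorchuk, V. V. Nekrashevich and V. I. Sushchanskii},
{\it Automata, dynamical systems, and groups},
Proc.\ Steklov Inst.\ Math.\ {\bf 231}(2000), pp.\ 128--203.

\bibitem{LM}
{\sc D. Lind and B. Marcus},
{\it An introduction to symbolic dynamics and coding},
Cambridge University Press, Cambridge (1995).

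\bibitem{MaPacific}
{\sc K. Matsumoto},
{\it Orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras},
Pacific J.\ Math.\ {\bf 246}(2010), pp.\ 199--225.

\bibitem{MaJOT}
{\sc K. Matsumoto},
{\it Strongly continuous orbit equivalence of one-sided topological Markov shifts},
J.\ Operator Theory {\bf 74}(2015), pp.\ 457--483.

\bibitem{MMKyoto}
{\sc K. Matsumoto and H. Matui},
{\it Continuous orbit equivalence of topological Markov shifts and
Cuntz--Krieger algebras},
Kyoto J.\ Math.\ {\bf 54}(2014), pp.\ 863--877.

\bibitem{MMzeta}
{\sc K. Matsumoto and H. Matui},
{\it Continuous orbit equivalence of topological Markov shifts and dynamical
zeta functions},
Ergodic Theory Dynam.\ Systems {\bf 36}(2016), pp.\ 1557--1581.
Statement numbers refer to arXiv:1403.0719.

\bibitem{PP}
{\sc W. Parry and M. Pollicott},
{\it Zeta functions and the periodic orbit structure of hyperbolic dynamics},
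Ast\'erisque {\bf 187--188}(1990).

\end{thebibliography}
\end{document}
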